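\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{co}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[prop]{Remark}
\newcommand{\sub}[1]{\medskip\noindent\stepcounter{subsection}{\bf \S\thesubsection\ #1}\ }
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Mo}{\mathit{Mo}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title{{\bf Gradient trees and the Fukaya category\\ near a singular Lagrangian skeleton}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

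We compute the $A^\infty$ products of exact Lagrangians near a singular Lagrangian skeleton, over $\Z$ and at chain level, by counting gradient trees. The trees live on a non-Hausdorff manifold, the leaf space of a Lagrangian foliation transverse to the skeleton. Our main result, theorem \ref{main}, removes from Ruan's theorem \cite{R} both the smoothness of the skeleton and the boundary conditions on the Morse functions. Theorem \ref{fixed} treats Ruan's own degeneration, with signs and with his exceptional trees included.

\sub{Background:} Three lines of earlier work are relevant.

{\bf (1)} Floer \cite{F} identified holomorphic strips between graphs in a cotangent bundle with gradient lines, and Fukaya and Oh \cite{FO} extended this to polygons and trees. Ekholm \cite{E} allowed multivalued graphs with cusp edges, and Karlsson \cite{K} studied the signs of his flow trees. Cant and Chen \cite{CC} proved compactness for Lagrangians collapsing to one smooth Lagrangian. Bao and Zhu \cite{BZ} recently constructed the disks for trees with one vertex by obstruction bundle gluing. In all these results the trees lie in one Hausdorff manifold.

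{\bf (2)} Ruan \cite{R} considered Lagrangians that are tangent wherever they meet and overlap in domains with smooth boundary. He perturbed them by functions whose gradients point inward or outward along these boundaries, as dictated by the branching, and compared polygons with trees modulo 2. For two Lagrangians meeting cleanly, Abouzaid \cite{A} constructed an $A^\infty$ equivalence over $\Z$ with a Morse category, by a method that does not match individual polygons with trees.

{\bf (3)} \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN} showed that every polarized Weinstein domain can be deformed to have an arboreal skeleton transverse to the polarization. Ganatra, Pardon and Shende \cite{GPS2} compute wrapped Fukaya categories from skeleta by microlocal sheaves. This is an equivalence of categories, and does not describe the holomorphic polygons.

\sub{Setting:} Let $\LL$ be a compact subset of an exact symplectic manifold, and suppose that a neighborhood of $\LL$ has a Lagrangian foliation whose plaques meet $\LL$ in sets of zero length. Such a foliation exists for Ruan's skeleta, for plumbings, and for the skeleta of \cite{AGEN}. It also exists for any finite union of Lagrangians that has a transverse polarization, however degenerate the intersections are.

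Lagrangians near $\LL$ that are transverse to the leaves are locally graphs over the leaf space $B$. We keep the Lagrangians fixed and degenerate the almost complex structure so that the leaves become short. We prove that the rigid polygons of area less than a constant $\hbar$ then correspond bijectively, with signs, to the rigid gradient trees on $B$. The constant does not depend on the Lagrangians or on their number. For small smoothings of piecewise smooth submanifolds of an exact skeleton, all polygons have area less than $\hbar$. This determines their Fukaya category (corollary \ref{cat}).

\sub{The relation to \cite{R}:} The differences are the following.

{\bf (1)} Ruan proposes to take piecewise smooth submanifolds of the singular skeleton as objects, but replaces the skeleton by a smooth branched one for analytic reasons. We keep the singular skeleton, and admit all its piecewise smooth submanifolds that are graphs over $B$. We do not assume tangency, regularity of the overlaps, a sign for the branching, or an inward or outward condition.

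{\bf (2)} In \cite{R} the signs, and the surjectivity of the linearized operator at trees with a constant external leg (the exceptional trees), are postponed to a later paper. Both are proved here, also for Ruan's degeneration with an arbitrary fixed almost complex structure.

{\bf (3)} The main new estimate is theorem \ref{conf}, which confines disks of small area near $\LL$. The usual monotonicity argument does not give it, because its constants degenerate as the leaves shrink. We combine a coarea estimate with a variant of the integrated maximum principle of Abouzaid and Seidel \cite{AS}. Shrinking the leaves of a Lagrangian fibration is familiar from \cite{FO,KS}, and our gluing uses adiabatic norms in the spirit of \cite{FO}. It needs no local model at the vertices, so exceptional trees require no separate treatment.

We do not count polygons for Lagrangians that are tangent to the leaves somewhere. Remark \ref{limits} explains why ordinary gradient trees cannot do so in general. In particular our results do not contain those of \cite{E}.

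\sub{Organization:} Section 2 states the theorems and deduces them from the later sections. Section 3 describes the domains and the norms. Section 4 proves confinement, and section 5 proves convergence to trees. Sections 6, 7 and 8 construct the unique polygon near a rigid tree. Section 9 compares the signs.

\medskip\noindent{\bf Convention of notations:} $(M,\omega=d\alpha)$ is an exact symplectic manifold of dimension $2n$. Constants $c,C>0$ may change from line to line, and never depend on the small parameter $\sigma$. We use the standard local theory of pseudo holomorphic curves (elliptic estimates, monotonicity, exponential decay at transverse corners), and the conventions of \cite{S} for Fukaya categories.

\section{Fukaya category and Morse category}

\sub{Symplectic neighborhood of a singular skeleton.}
A Lagrangian foliation has \emph{adapted charts} $(q,p)$, in which $\omega=dq\wedge dp$ and the plaques are $q={\rm const}$. Changes of adapted charts are affine in $p$. A \emph{foliated skeleton} is a compact set $\LL\subset M$ together with a Lagrangian foliation near $\LL$, such that $\LL$ meets each plaque in a set of one-dimensional Hausdorff measure zero.

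\begin{prop}\label{fol}
Let $\LL=K_1\cup\dots\cup K_m$, where $K_a$ is a compact subset of a Lagrangian submanifold $P_a$. Let $V$ be a continuous field of Lagrangian planes along $\LL$, transverse to $P_a$ along $K_a$ for each $a$. Then $\LL$ is a foliated skeleton, for a foliation whose tangent planes along $\LL$ are arbitrarily close to $V$.
\end{prop}
\begin{proof}
Suppose the foliation is given near $K'=K_1\cup\dots\cup K_{a-1}$. Near $K'\cap K_a$ it is transverse to $P_a$, so it consists of the cotangent fibres of a Weinstein chart over an open set $O\subset P_a$. After shrinking $O$ around $K'\cap K_a$, extend this chart to a diffeomorphism $e$ defined near $K_a$ in $T^*P_a$. We take $e$ to be the identity on $P_a$, with differential along $P_a$ that is symplectic and sends the fibres close to $V$.

The primitive of $e^*\omega-\omega_{\rm can}$ given by radial integration in the fibres vanishes identically over $O$, and to second order along $P_a$. Moser's argument therefore corrects $e$ to a Weinstein chart, changing neither $e$ over $O$ nor its differential along $P_a$. The two foliations agree near $K'\cap K_a$, so they glue near $K'\cup K_a$. Finally, each $K_a$ meets a plaque in a discrete set.
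\end{proof}

For a union of closed Lagrangians it suffices to give $V$ along the multiple points, because the Lagrangian complements of a Lagrangian subspace form an affine space. Such a $V$ exists if the branches are tangent wherever they meet, or meet cleanly two at a time, or meet in a finite set.

Center an adapted chart at a point of $\LL$, and put $\psi=\frac12g^{-1}(p,p)$ for some metric $g=g(q)$. By the measure condition there are arbitrarily small $0<c'<c''$ and $r>0$ such that the \emph{shell} $\{|q|\le4r,\ c'\le\psi\le c''\}$ misses $\LL$. We then call $Q=\{|q|\le 4r,\ \psi\le c''\}$ a \emph{box}, and $\{|q|<r,\ \psi<c'\}$ its \emph{core}. A \emph{cover} $\mathcal Q$ is a finite set of boxes whose cores cover $\LL$. Let $U(\mathcal Q)$ be the union of the cores minus the union of the shells. It is an open neighborhood of $\LL$. A leaf of $U(\mathcal Q)$ that meets a core stays in one plaque of that core, since it cannot cross the shell.

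Take a first cover, using the Euclidean metric in each chart, and let $U_0$ be its neighborhood. A bump function of $q$ on a box extends by zero to a smooth function on $U_0$ that is constant on leaves. With the resulting partition of unity we patch the metrics $dq^2$ and the Lagrangian distributions $\{dp=0\}$. This gives a transverse metric $g$ and a Lagrangian distribution $\{Dp=0\}$ on $U_0$. In any adapted chart they have the form
\[
g=g(q),\qquad Dp=dp-(\Omega_0(q)+\Omega_1(q)p)\,dq .
\]
From now on boxes are defined with this $g$. Fix a cover $\mathcal Q$ inside $U_0$ and put $U=U(\mathcal Q)$. For $0<\sigma\le1$, let $J_\sigma$ be \emph{any} compatible almost complex structure on $M$ that satisfies
\begin{equation}\label{J}
Dp\circ J_\sigma=\sigma^{-1}g\,dq,\qquad dq\circ J_\sigma=-\sigma g^{-1}Dp
\end{equation}
near the boxes of $\mathcal Q$. Its metric there is $\sigma^{-1}|dq|^2+\sigma|Dp|^2$. In the coordinates $(q,y)=(q,\sigma p)$ we have
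\begin{equation}\label{Jy}
Dy\circ J_\sigma=g\,dq,\qquad Dy=dy-(\sigma\Omega_0+\Omega_1y)\,dq .
\end{equation}
This formula and the changes of charts extend smoothly to all $y\in\R^n$ and to $\sigma=0$.

The leaf space $B$ of $U$ is a possibly non-Hausdorff $n$-manifold, with Riemannian metric $g$. A Lagrangian immersion $\iota:\Lambda\to U$ of a closed manifold is \emph{graphical} if it is transverse to the leaves. It is then locally a graph $p=dF(q)$, and $\Lambda\to B$ is a local diffeomorphism.

Let $\Lambda_0,\dots,\Lambda_N$ be graphical and exact, with $\iota_i^*\alpha=d\phi_i$. On the $n$-manifold $\Lambda_{ij}=\Lambda_i\times_B\Lambda_j$ define
\[
F_{ij}(a,b)=\phi_i(a)-\phi_j(b)+\int_{\iota_i a}^{\iota_j b}\alpha ,
\]
integrating along the segment in the plaque. Locally $F_{ij}=F_j-F_i$ up to a constant. Its critical points are the intersection points of $\Lambda_i$ and $\Lambda_j$. We assume that they are nondegenerate.

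\sub{$A^\infty$ products in Fukaya category.}
Let $N\ge1$, with indices taken modulo $N+1$. Let $\Theta$ be a disk with counterclockwise boundary punctures $P_0,\dots,P_N$, and let $\partial_i\Theta$ run from $P_{i-1}$ to $P_i$. Choose critical points $x_i$ of $F_{i,i+1}$, of Morse index $\mu(x_i)$. The space $\mathcal M_J(\vec x)$ consists of $J$-holomorphic maps $u:\Theta\to M$, with continuous lifts of $u|\partial_i\Theta$ to $\Lambda_i$, that converge to $x_i$ at $P_i$. The domain varies, maps are taken up to isomorphism, and constant strips are excluded. The area and the expected dimension are
\[
\mathcal A(\vec x)=\sum_iF_{i,i+1}(x_i),\qquad
\Ind(\vec x)=\sum_i\mu(x_i)-Nn+N-2 .
\]
We give each $\Lambda_i$ a Pin structure, and the grading determined by its transversality to the leaves. The product $m^N_{\rm Fukaya}$, with inputs $x_0,\dots,x_{N-1}$ and output $x_N$, is the signed count for $\Ind(\vec x)=0$ of \cite[\S\S11--12]{S}. Without Pin structures, all our statements hold modulo 2.

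The family is \emph{small} (with respect to $\hbar>0$) if, for some continuous function $\phi$ on $M$,
\[
2\sum_i\sup|\phi_i-\phi\circ\iota_i|<\hbar .
\]
Then $\mathcal A(\vec x)<\hbar$ for all $\vec x$, and likewise for every subfamily.

\sub{$A^\infty$ products in Morse category.}
Let $\Gamma$ be a metric ribbon tree with $N+1$ infinite external legs and vertices of valence at least 3. For $N=1$ let $\Gamma=\R$. Label the complementary regions $0,\dots,N$. A \emph{gradient tree} is a continuous map $\Upsilon:\Gamma\to B$, together with a continuous lift to $\Lambda_i$ along the boundary of region $i$ for each $i$. On a directed leg with $i$ on its right and $j$ on its left, the pair of lifts must solve $\dot\Upsilon=\nabla F_{ij}$ in $\Lambda_{ij}$. On the $i$-th external leg it must converge to $x_i$. Legs may be constant, except when $N=1$. The set of gradient trees up to isomorphism is $\mathcal M_g(\vec x)$.

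Choose a parallel orthonormal frame along $\Upsilon$, and write $\cH$ for the Hessian of $F_{ij}$ on each leg. On each internal leg $e$ fix a bump function $\chi_e$ of integral one. The linearized equation, including the variations $l_e$ of the lengths, is
\begin{equation}\label{D0}
D_0(\xi,l)=\dot\xi-\cH\xi-\sum_el_e\chi_e\dot\Upsilon\in L^2(\Gamma,\R^n),
\qquad \xi\in H^1(\Gamma,\R^n).
\end{equation}
Here $\xi$ is continuous at the vertices. The index of $D_0$ is $\Ind(\vec x)-\sum_v({\rm val}(v)-3)$, plus one if $N=1$. The tree is \emph{regular} if $D_0$ is onto. A regular tree has $\Ind\ge0$. If $\Ind=0$ it is trivalent and isolated, and we call it \emph{rigid}. The family is \emph{generic} if all gradient trees of all subfamilies are regular. The product $m^N_{\rm Morse}$ counts rigid trees, with the finite-dimensional signs defined in section 9.

The next proposition adapts the transversality results of \cite{FO,BZ}.

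\begin{prop}\label{gen}
Move each $\Lambda_i$ along the leaves by $df_i$. For a residual set of small smooth functions $(f_0,\dots,f_N)$ the resulting family is generic.
\end{prop}
\begin{proof}
The move preserves $\Lambda_{ij}$ and adds $f_j-f_i$ to $F_{ij}$. By multijet transversality we may assume that the $F_{ij}$ are Morse and that distinct intersection points have distinct images in $B$. If $n\ge2$ we may also assume the following. Two nonconstant gradient lines through different points of $\bigsqcup_{j\ne i}\Lambda_{ij}$ over the same point of $\Lambda_i$ have contact of finite order in $\Lambda_i$. Indeed, contact of order $m$ imposes $m(n-1)$ conditions.

Let $\zeta$ be orthogonal to the image of $D_0$, and to the variations given by all $f_i$ supported away from the intersection points. Then $\dot\zeta=-\cH\zeta$ on each leg, and the signed sum of the values of $\zeta$ at each vertex is zero. The function $\langle\zeta,\dot\Upsilon\rangle$ is constant on each leg. It vanishes, by decay on external legs and by the length variation on internal legs. If $n=1$, this gives $\zeta=0$ on nonconstant legs.

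Let $n\ge2$, and consider a nonconstant leg adjacent to region $i$. The legs adjacent to this region have distinct second labels $j$, and $F_{ij}$ is strictly monotone on each nonconstant one. By finite contact, our leg contains a short arc whose image in $\Lambda_i$ avoids the rest of the boundary of the region. Since $\zeta$ is normal to this arc, some $f_i$ supported near it has gradient along it equal to a bump function times $\zeta$. So $\zeta=0$ on the arc, and hence on the leg.

At most one leg at a vertex is constant, so $\zeta$ vanishes on the constant legs too. Thus finitely many perturbations span the cokernels over any compact set of trees. Sard's theorem and a countable exhaustion finish the proof.
\end{proof}

\begin{theorem}\label{main}
For every foliated skeleton, with $U$, $B$ and $J_\sigma$ as above, there are a neighborhood $U'\subset U$ of $\LL$ and a constant $\hbar>0$ with the following property. Let $N\ge1$, and let $\Lambda_0,\dots,\Lambda_N$ be any generic family of exact graphical Lagrangians in $U'$. For all sufficiently small $\sigma$, and all $\vec x$ with $\mathcal A(\vec x)<\hbar$:
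\begin{enumerate}
\item If $\Ind(\vec x)<0$, then $\mathcal M_{J_\sigma}(\vec x)$ is empty.
\item If $\Ind(\vec x)=0$, then $\mathcal M_{J_\sigma}(\vec x)$ is finite and cut out transversely, and there is a sign preserving bijection $\mathcal M_{J_\sigma}(\vec x)\cong\mathcal M_g(\vec x)$.
\end{enumerate}
In particular, for a small family, $m^N_{\rm Fukaya}=m^N_{\rm Morse}$ over $\Z$.
\end{theorem}

In Ruan's setting one can also keep the almost complex structure fixed. Let $J$ be any compatible almost complex structure. Let $\iota_i:L_i\to M$ be Lagrangian immersions of closed manifolds, whose tangent spaces agree whenever two points have the same image. Assume that $\iota_i^*\alpha=d(\phi\circ\iota_i)$ for one continuous function $\phi$ on $M$. Choose Weinstein charts with fibres tangent to $JTL_i$, and let $\Lambda_i^\epsilon$ be the graph of $\epsilon\,df_i$.

The overlap $L_{ij}=L_i\times_ML_j$ may be an arbitrary compact set. Near each of its points, $L_j$ is a graph $dh_{ij}$ in the chart of $L_i$, and we regard $f_{ij}=f_j-f_i$ as a function on $L_i$. Gradient trees are defined as before, with legs in $L_{ij}$ and the metric $\omega(\cdot,J\cdot)$.

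\begin{theorem}\label{fixed}
Assume the following for all $i<j$ and all subfamilies.
\begin{enumerate}
\item[(a)] The critical points of $f_{ij}$ on $L_{ij}$ are nondegenerate and interior.
\item[(b)] $\langle\nabla f_{ij},\nabla h_{ij}\rangle\ge0$ near $L_{ij}$.
\item[(c)] All gradient trees lie in the interiors of the overlaps and are regular.
\end{enumerate}
Then, for small $\epsilon$, the intersection points of the $\Lambda_i^\epsilon$ correspond to the critical points of the $f_{ij}$, and conclusions 1 and 2 of theorem \ref{main} hold for $J$ and all $\vec x$. In particular $m^N_{\rm Fukaya}=m^N_{\rm Morse}$ over $\Z$, exceptional trees included.
\end{theorem}

\begin{re}
{\bf [\textit{Ruan's hypotheses}]:} Condition (b) is the inequality used in the proofs of \cite{R}. Under the assumptions made there, the first half of (c) is automatic (compare the compactness argument in \cite{A}). A leg is transverse to $\partial L_{ij}$, so it can meet it only at a vertex. At such a vertex the functions $h_{ij}$ of the outgoing legs, written in a common chart, have sum zero and are not all zero. Each has a constant sign, so one of them is nonnegative and nonzero. The corresponding leg then points out of its overlap, which is impossible.
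\end{re}

\begin{proof}[Proof of theorems \ref{main} and \ref{fixed}]
Take $U'$ and $\hbar$ from theorem \ref{conf}. In theorem \ref{fixed} write $\sigma=\epsilon$. There an intersection point satisfies $\nabla h_{ij}+\epsilon\nabla f_{ij}=O(\epsilon^2)$, so $|\nabla f_{ij}|^2=O(\epsilon)$ by (b). By (a), the intersection points are therefore transverse, and are the $O(\epsilon)$ perturbations of the critical points.

In both theorems there are finitely many $\vec x$. Fix one with $\Ind(\vec x)\le0$, and with $\mathcal A(\vec x)<\hbar$ in theorem \ref{main}. By theorem \ref{conv}, any sequence of polygons with $\sigma\to0$ has a subsequence that converges to a rigid tree. This proves conclusion 1. By theorem \ref{exist}, each rigid tree is the limit of regular polygons $u_\sigma$, and any sequence converging to that tree eventually consists of these.

There are finitely many rigid trees. Otherwise choose distinct ones $\Upsilon_k$, and polygons within $1/k$ of $\Upsilon_k$ with $\sigma_k\to0$. A subsequence of the polygons converges to a rigid tree, which is then not isolated. Hence $\Upsilon\mapsto u_\sigma$ is a bijection for small $\sigma$. It preserves signs by proposition \ref{sign}.
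\end{proof}

\sub{Piecewise smooth objects.}
A \emph{sheet} of $\LL$ is a closed topological submanifold $L\subset\LL$ that is locally a graph $p=dh(q)$, with $h$ of class $C^1$ and piecewise smooth. Projection to $B$ gives $L$ a smooth structure. Suppose that a continuous function $\phi$ on $M$ is a primitive of $\alpha$ on the smooth pieces of $L$. For a Liouville skeleton, $\phi=0$ will do.

The local functions $h$ differ by smooth functions. So a partition of unity gives $h_0\in C^1(L)$ with $h-h_0$ smooth in every chart. Choose a smooth $h_1$ that is $C^1$-close to $h_0$, and move $L$ along the leaves by $d(h_1-h_0)$. The result is a smooth, embedded, graphical Lagrangian, which we call a \emph{smoothing} of $L$. It is exact, with primitive $\phi-(h_1-h_0)$ plus the integral of $\alpha$ along the displacement. The choices of $h_1$ form a convex set, so the smoothings are Hamiltonian isotopic.

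By proposition \ref{gen} and Baire's theorem, any sequence of sheets with a common $\phi$ has a small generic sequence of smoothings in $U'$.

\begin{co}\label{cat}
Let $M$ be a Liouville manifold, graded by a field of Lagrangian planes tangent to the leaves on $U$. Let $\Lambda_0,\Lambda_1,\dots$ be a small generic sequence of smoothings in $U'$ of Pin sheets of $\LL$.
\begin{enumerate}
\item The products $m^N_{\rm Morse}$ define a directed $A^\infty$ category $\Mo$ over $\Z$. On each finite set of objects it is quasi-isomorphic to the directed Fukaya category.
\item Suppose each of the Pin sheets occurs infinitely often, and take coefficients in a finite or algebraically closed field. Let $W$ be the set of classes in $H^0\Mo(\Lambda_i,\Lambda_j)$, $i<j$, that induce isomorphisms $H^*\Mo(\Lambda_j,\Lambda_k)\to H^*\Mo(\Lambda_i,\Lambda_k)$ for all $k>j$. Then the full subcategory $\mathcal F$ of the Fukaya category of $M$ on these objects is quasi-equivalent to $\Mo[W^{-1}]$.
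\end{enumerate}
\end{co}
\begin{proof}
Fix finitely many objects, take $J_\sigma$ convex at infinity, and take $\sigma$ small. There are no polygons with $\Ind<0$, and those with $\Ind=0$ are regular. By Gromov compactness, the counts are unchanged by a small generic consistent perturbation of $J_\sigma$. The directed Fukaya category is independent of these choices up to quasi-isomorphism \cite[\S10]{S}. This proves 1.

Let $\mathcal O\subset\mathcal F$ be the directed subcategory, and pass to minimal models of $\Mo$ and $\mathcal O$. Let $I_m$ be the set of $A^\infty$ isomorphisms between their parts on $\Lambda_0,\dots,\Lambda_m$ that fix the objects. By 1, $I_m$ is nonempty. It is a torsor under a linear algebraic group, since the reduced bar complexes are finite dimensional. The images of $I_{m'}$ in $I_m$ are finite sets, or cosets of closed subgroups, so they stabilize as $m'\to\infty$. Hence $\varprojlim I_m\neq\emptyset$ and $\Mo\simeq\mathcal O$.

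By Yoneda's lemma, $W$ corresponds to the classes that are invertible in $H^0\mathcal F$. The rest is the localization argument of Abouzaid and Seidel, for which see \cite[\S3]{GPS1}. If $\Lambda_{j_1}\to\Lambda_{j_2}\to\cdots$ is a chain in $W$, and $\varinjlim H^*\mathcal O(-,\Lambda_{j_k})$ inverts $W$, then this limit computes $H^*\mathcal O[W^{-1}](-,\Lambda_{j_1})$. Here such chains start at every object, and the limit is $H^*\mathcal F(-,\Lambda_{j_1})$. So $\mathcal O[W^{-1}]\simeq\mathcal F$.
\end{proof}

\begin{re}\label{limits}
{\bf [\textit{Lagrangians that are not graphical}]:} One would like a theorem for all closed exact Lagrangians. Theorem \ref{conf} does not use transversality to the leaves. If $\LL$ is the Liouville skeleton, the Liouville flow brings any finite family into its range. However, ordinary gradient trees on $B$ cannot count the polygons in that generality. The Floer complex of two graphical Lagrangians lies in degrees $0,\dots,n$. In the $A_2$ Milnor fibre with $n\ge2$, iterated Dehn twists give pairs whose Floer cohomology is spread over arbitrarily many degrees, by the exact triangle of \cite[\S17]{S}. A general count would need trees with additional vertices, as in \cite{E}. We leave this open.
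\end{re}

\section{Conformal models of a disk}

Fix strip-like ends on the disk with three punctures, and call the compact part a \emph{vertex piece}. Let $\Gamma$ be a trivalent metric ribbon tree. Define $\Theta_\sigma$ by taking one vertex piece for each vertex, and one strip $[0,\ell_e/\sigma]\times[0,1]$ for each leg $e$ of length $\ell_e\le\infty$. Its coordinates are $(s,t)$, and $\tau=\sigma s$ is the coordinate on the leg. In section 9 we also allow univalent vertices, whose pieces are half disks. We use metrics that are flat on the strips and fixed on the vertex pieces.

For small $l=(l_e)$, define a complex structure $j_l$ by
\[
j_l\partial_s=(1+l_e\chi_e(\tau))\partial_t
\]
on the internal strips, and $j_l=j_0$ elsewhere. This changes the length of the strip to $(\ell_e+l_e)/\sigma$.

We recall two facts about the compactified moduli space of disks \cite[\S9]{S}. First, the strip lengths are coordinates near the corner given by a trivalent tree. Second, any sequence of punctured disks has a subsequence of the following form. It is assembled, according to a fixed ribbon tree, from convergent compact vertex pieces of any valence, from half strips, and from strips whose lengths tend to infinity.

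Choose a nowhere vanishing vector field $\mathsf v$ on $\Theta_\sigma$, equal to $\partial_s$ on the strips and independent of $\sigma$ on the vertex pieces. Write $\dbar w=dw(\mathsf v)+i\,dw(j_0\mathsf v)$. Let $X$ be the space of $w\in H^2(\Theta_\sigma,\C^n)$ with real boundary values, and let $Y=H^1(\Theta_\sigma,\C^n)$. Their norms are
\[
\|w\|_X^2=\sigma\|w\|_{L^2}^2+\sigma^{-1}\|dw\|_{H^1}^2,\qquad
\|\zeta\|_Y^2=\sigma\|\zeta\|_{H^1}^2 .
\]
Finite-dimensional parameters are included in $\|\cdot\|_X$ with their Euclidean norm. We also put $|f|_*=\sup|f|+\sup_z\|df\|_{L^4(B_1(z))}$.

Averaging $\operatorname{Re}w$ over $t$ gives a function on each leg. Its values at a vertex differ by at most $C\|dw\|_{H^1}\le C\sqrt\sigma\|w\|_X$. Removing these jumps with fixed cutoff functions gives $\bar w\in H^1(\Gamma,\R^n)$, with $\|\bar w\|_{H^1}\le C\|w\|_X$.

\begin{lm}\label{norms}
For $w\in X$ and $\zeta\in Y$,
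\begin{gather}
\|\operatorname{Im}w\|_{H^2}\le C\|dw\|_{H^1},\qquad \|dw\|_{H^1}\le C\|\dbar w\|_{H^1},\label{n1}\\
|w|_*\le C\|w\|_X,\qquad \|f\zeta\|_Y\le C|f|_*\|\zeta\|_Y,\label{n2}\\
\|w\|_Y\le C\|\bar w\|_{L^2}+C\sqrt\sigma\|w\|_X .\label{n3}
\end{gather}
\end{lm}
\begin{proof}
The first inequality is Poincar\'e's, since every point is at bounded distance from the boundary. By Stokes' theorem $w$ has zero symplectic area, so $\|dw\|_{L^2}\le C\|\dbar w\|_{L^2}$. Apply the local elliptic estimate to $w$ minus a constant on each unit ball, taking the constant real on balls at the boundary. Summing gives the second inequality.

The oscillation of $w$ on a unit ball is at most $C\|dw\|_{H^1}$, and $\sup|\bar w|\le C\|\bar w\|_{H^1}$. Together with the local embedding $H^1\subset L^4$, this gives \eqref{n2}. For \eqref{n3}, use Poincar\'e's inequality on each segment $s={\rm const}$, and \eqref{n2} on the vertex pieces.
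\end{proof}

\section{Estimates of pseudo holomorphic disks}

Choose a second cover $\mathcal Q'$ whose boxes lie in $U$. Let $K$ be the union of these boxes, and let $U'=U(\mathcal Q')$. In this section all boxes belong to $\mathcal Q'$.

\begin{theorem}\label{conf}
There are $\hbar,\sigma_0>0$ with the following property. Let $\sigma\le\sigma_0$, and let $u:\D\to M$ be continuous on the closed disk and $J_\sigma$-holomorphic in its interior. If $u(\partial\D)\subset U'$ and $\Area(u)<\hbar$, then $u(\D)\subset K$.
\end{theorem}

We need two lemmas, for $u$ as in the theorem and a box $Q$.

\begin{lm}\label{max}
Let $\sigma$ be small. There is no disk $\Delta\subset\operatorname{int}\D$ such that $u(\partial\Delta)\subset\operatorname{int}Q$, the circle $\partial\Delta$ is a component of a regular level of $\psi\circ u$, and $\psi\circ u$ increases in the inward direction.
\end{lm}
\begin{proof}
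Write $d\psi=g^{-1}(p,Dp)+b\cdot dq$. By \eqref{J},
\[
-\sigma\,d\psi\circ J_\sigma=-p\,dq+\sigma^2\beta,\qquad \beta=g^{-1}(b,Dp),
\]
and $\beta$ does not depend on $\sigma$. Change $\alpha$ by an exact form to a primitive $\alpha'$ of $\omega$ on $M$ that equals $-p\,dq$ on $Q$. Let $\chi$ be a cutoff function equal to 1 on $Q$ and supported in the chart, where \eqref{J} holds. Put $\theta=\alpha'+\sigma^2\chi\beta$.

On the support of $\chi$, the metric of $J_1$ is at most $\sigma^{-1}$ times that of $J_\sigma$. Hence on all of $M$
\[
d\theta(v,J_\sigma v)\ge(1-C\sigma)\,\omega(v,J_\sigma v)\ge0 .
\]
If $\mathsf t$ is the positive unit tangent of $\partial\Delta$, then $j\mathsf t$ is the inward normal. So
\[
0\le\int_\Delta u^*d\theta=-\sigma\int_{\partial\Delta}d(\psi\circ u)(j\mathsf t)<0,
\]
a contradiction.
\end{proof}

\begin{lm}\label{path}
Let $\sigma_0$ and $\hbar$ be small. If a path starts on $\partial\D$ and its image under $u$ lies in $Q\cap\{|q|\le3r\}$, then $\psi\circ u<c''$ along the path.
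\end{lm}
\begin{proof}
The path starts with $\psi<c'$, because $U'$ misses the shell $S$ of $Q$. Suppose it reaches $\psi=c''$. For a regular value $c\in(c',c'')$, consider the level $\{\psi\circ u=c\}$ in $u^{-1}(\operatorname{int}Q)$. Let $Z_c$ be its component through the first point where the path meets it. The closure of $Z_c$ misses $\partial\D$.

If $Z_c$ were a circle, the path would reach it from the outside, through points with $\psi<c$. Then $\psi\circ u$ would increase inward, contrary to lemma \ref{max}. So $Z_c$ is an arc that runs to $|q|=4r$, and its $q$-projection has length at least $r$. By the coarea formula,
\begin{align*}
r(c''-c')&\le\int_{u^{-1}(S)}|dq|\,|d(\psi\circ u)|
\le C\int_{u^{-1}(S)}|dq|\,(|Dp|+|dq|)\\
&\le C\int_{u^{-1}(S)}\big(\sigma^{-1}|dq|^2+\sigma|Dp|^2\big)\le C\Area(u).
\end{align*}
This is impossible for small $\hbar$.
\end{proof}

\begin{proof}[Proof of theorem \ref{conf}]
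Index the boxes as $Q_a$, with coordinates $q_a$ and radii $r_a$. Choose $0<\kappa<\frac12\min r_a$ with the following property: a connected subset of $Q_a\cap Q_b$ with $q_a$-diameter at most $2\kappa$ has $q_b$-diameter less than $r_b$. Such a $\kappa$ exists. Otherwise a Hausdorff limit would give a continuum on which $q_a$ is constant and $q_b$ is not, although $q_b$ is locally a function of $q_a$.

Let $G$ be the set of points of $\D$ that are joined to $\partial\D$ by a path mapped into $Q_a\cap\{|q_a|<2r_a\}$, for some $a$. It contains $\partial\D$, and it is open by lemma \ref{path}. It suffices to show that $G$ is closed.

Let $z$ be a limit of points of $G$ belonging to the same $a$. Let $Z$ be the component of $z$ in
\[
u^{-1}\big(\operatorname{int}Q_a\cap\{|q_a-q_a(u(z))|<\kappa\}\big).
\]
Lemma \ref{path}, applied to the given paths and their extensions, shows that $u(z)\in\operatorname{int}Q_a$ and that the closure of $Z$ does not reach $\psi_a=c_a''$.

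Suppose $Z$ misses $\partial\D$. In the coordinates $(q,y)$, the map $u|Z$ is then nonconstant and proper into $\{|q-q(u(z))|<\kappa\}\times\R^n$. It is holomorphic for \eqref{Jy}, which is a compact family of structures compatible with $dq\wedge dy=\sigma\omega$. Monotonicity gives $\sigma\Area(u)\ge c\kappa^2$. This is impossible for small $\hbar$.

Hence a path in $Z$ joins a point $z_1\in\partial\D$ to $z$. The point $u(z_1)$ lies in the core of some $Q_b$. As long as the image of the path stays in $Q_b$, it satisfies $|q_b|<2r_b$ by the choice of $\kappa$. By lemma \ref{path} it also satisfies $\psi_b<c_b''$. So it never leaves $Q_b$, and $z\in G$.
\end{proof}

\section{Convergence of polygons to gradient trees}

From now on, Case I is the situation of theorem \ref{main}. There we use the coordinates $(q,y)$ of the boxes of $\mathcal Q$, and measure lengths and areas with the metric $|dq|^2+|Dy|^2$. Case II is the situation of theorem \ref{fixed}. There $\sigma=\epsilon$, the coordinates $(q,y)$ are the Weinstein charts, and $F_{ij},\Lambda_{ij}$ stand for $f_{ij},L_{ij}$. In both cases Stokes' theorem gives
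\begin{equation}\label{area}
\Area(u)=\sigma\sum_iF_{i,i+1}(x_i)+O(\sigma^2).
\end{equation}
Let $u_k:\Theta_k\to M$ be polygons with corners $\vec x$ and parameters $\sigma_k\to0$. Decompose their domains as in section 3.

\begin{prop}\label{grad}
$\sup|du_k|\to0$.
\end{prop}
\begin{proof}
In Case I, theorem \ref{conf} puts $u_k$ in $K\subset U$, so it cannot cross a shell of $\mathcal Q$. Starting in a core, it remains in that box until $q$ has moved by a fixed amount. In Case II, monotonicity and \eqref{area} keep $u_k$ in a compact set. In both cases the almost complex structures and the local branches of the Lagrangians form $C^\infty$-precompact families in the charts.

Suppose that $m_k=\sup|du_k|\ge c$. The supremum is attained, because $du_k$ decays at the ends. Multiply the metric of $\Theta_k$ by $m_k^2$, and consider a ball of fixed small radius about a maximum point. On it the derivative is at most 1, the image lies in one chart, and the boundary arc, if there is one, lies on one branch. Elliptic estimates give a subsequence converging in $C^1$. The limit has derivative of norm 1 at the center, and zero area by \eqref{area}. This is a contradiction.
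\end{proof}

\begin{prop}\label{leg}
Consider a strip of $\Theta_k$ with labels $i<j$ at $t=0,1$, and translate $\tau=\sigma_ks$ arbitrarily. A subsequence of the pairs of boundary lifts converges, uniformly on bounded intervals, to an $H^1_{\rm loc}$ curve $\gamma$ in a fixed compact subset of $\Lambda_{ij}$. It satisfies
\begin{equation}\label{incl}
\dot\gamma=\nabla F_{ij}+v,\qquad\langle\nabla F_{ij},v\rangle\ge0 .
\end{equation}
On each interval, $\int|\dot\gamma|^2$ is at most the lower limit of $\sigma_k^{-1}$ times the area of the corresponding part of $u_k$. In Case I, $v=0$. In Case II, $v=0$ wherever $\gamma$ is in the interior of $L_{ij}$.
\end{prop}
\begin{proof}
The images of the segments $s={\rm const}$ have lengths tending to zero. In Case II their endpoints therefore converge to points of $L_{ij}$. In Case I the limiting endpoints are joined by a continuum in $K$ inside a plaque. Such pairs form a compact subset of $\Lambda_{ij}$.

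In a chart put $\bar q_k(\tau)=\int_0^1q(u_k(\tau/\sigma_k,t))\,dt$ and $a_k(\tau)=\sigma_k^{-1}\int_0^1|du_k|\,dt$. By \eqref{area}, $a_k$ is bounded in $L^2(d\tau)$, and hence so is $\dot{\bar q}_k$. This gives the convergence. The energy inequality follows from $\Area=\iint|\partial_su_k|^2$ and weak lower semicontinuity.

The Cauchy--Riemann equation gives $\partial_ty=g(\bar q_k)\partial_sq+o(1)|du_k|$. Integrating over $t$,
\[
\dot{\bar q}_k=\sigma_k^{-1}g^{-1}\big(y(s,1)-y(s,0)\big)+o(1)\,a_k .
\]
In Case I the boundary conditions are $y=\sigma_kdF_i$ and $y=\sigma_kdF_j$, so $\dot\gamma=\nabla F_{ij}$.

In Case II they are $y=\sigma_kdf_i$ and $y=dh_{ij}+\sigma_kdf_j+O(\sigma_k^2)$. The Hessian of $h_{ij}$ vanishes on $L_{ij}$, by tangency. So
\[
\dot{\bar q}_k=\nabla f_{ij}(\bar q_k)+\sigma_k^{-1}\nabla h_{ij}(\bar q_k)+o(1)(1+a_k).
\]
Thus $\sigma_k^{-1}\nabla h_{ij}(\bar q_k)$ converges weakly in $L^2_{\rm loc}$ to some $v$. Condition (b) passes to the weak limit.
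\end{proof}

We say that $u_k$ \emph{converges} to a trivalent tree $\Upsilon$ if three conditions hold. First, $\Theta_k\cong(\Theta_{\sigma_k},j_{l_k})$ with $l_k\to0$. Second, $\sup|du_k|\to0$. Third, on every strip the boundary lifts converge to those of $\Upsilon$, uniformly in $\tau$. If $N=1$ we allow translations.

\begin{theorem}\label{conv}
If $\Ind(\vec x)\le0$, then $\Ind(\vec x)=0$ and a subsequence of $u_k$ converges to a rigid gradient tree.
\end{theorem}
\begin{proof}
Choose small disjoint balls about the critical points, containing no complete nonconstant gradient line. In Case II take them in the interiors of the overlaps. By \eqref{incl}, every limit satisfies $|\dot\gamma|\ge|\nabla F_{ij}|$. Hence, for large $k$, a unit $\tau$-interval whose midpoint is mapped outside the balls carries area at least $c\sigma_k$. By \eqref{area}, the times spent outside the balls are covered by a bounded number of unit intervals.

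Pass to a subsequence, and group these intervals and the ends of the strips into clusters at bounded distance. Each cluster gives a limit curve. Between clusters the map stays in one ball, where any limit at infinite distance from the clusters is constant. The vertex pieces shrink to points by proposition \ref{grad}. After collapsing the legs of length zero, we obtain a tree, possibly broken at critical points, whose legs satisfy \eqref{incl}.

We claim that $v=0$ in Case II too. The changes of the $f_i$ telescope along the boundaries of the regions. With \eqref{area} and proposition \ref{leg}, this gives
\[
\sum_e\int|\dot\gamma|^2\le\sum_if_{i,i+1}(x_i)=\sum_e\int\langle\nabla f_e,\dot\gamma\rangle ,
\]
where $f_e=f_{ij}$ on a leg with labels $i,j$. So $\sum_e\int(|v|^2+\langle\nabla f_e,v\rangle)\le0$, and $v=0$ by \eqref{incl}.

The limit is therefore a broken gradient tree. Its components are regular, so each has $\Ind\ge0$. The two Morse indices at a breaking point add up to $n$. It follows that $\Ind(\vec x)$ is the sum of the values of $\Ind$ on the components, plus the number of breaking points. So there is no breaking, $\Ind(\vec x)=0$, and the tree is trivalent. In particular no leg has collapsed, and the rescaled strip lengths converge to the lengths of the legs.
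\end{proof}

\section{The approximate solution}

Fix a rigid tree $\Upsilon$, with its external legs directed outward. We introduce charts that move along $\Upsilon$, in which the approximate solution is zero.

Let $\varpi:\Theta_\sigma\to\Gamma$ be constant on the vertex pieces, and equal to $\sigma s$ at distance at least 1 from them. Take it smooth on each strip, with all derivatives $O(\sigma)$. Choose functions $\rho_i\ge0$ with sum 1 and with $\rho_i=1$ on $\partial_i\Theta_\sigma$. On a strip with labels $i,j$ they are $\rho_i=1-t$ and $\rho_j=t$. On a vertex piece they are independent of $\sigma$, and only the three adjacent labels occur.

Using the parallel frame, let $\kappa_\tau(\xi)=\exp_{\Upsilon(\tau)}\xi$ for small $\xi\in\R^n$. The exponential map is taken in any adjacent $\Lambda_i$ in Case I, and in any adjacent $L_i$ in Case II. These manifolds are identified near $\Upsilon(\tau)$. For $z\in\Theta_\sigma$ put $\kappa=\kappa_{\varpi(z)}$. In Case I define
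\[
\Phi_z(\xi+i\eta)=(q,y)=\Big(\kappa(\xi),\ g\,d\kappa_\xi(\eta)+\sigma\sum_i\rho_i(z)\,dF_i(\kappa(\xi))\Big).
\]
This does not depend on the adapted chart. For the moment we allow all $y\in\R^n$, using the extension \eqref{Jy}.

In Case II, write $\Lambda_i^\epsilon=\exp(JG_i)$ with $G_i=\sigma\nabla f_i+O(\sigma^2)$ a vector field on $L_i$, and define
\[
\Phi_z(\xi+i\eta)=\exp_{\kappa(\xi)}J\Big(d\kappa_\xi(\eta)+\sum_i\rho_i(z)\,G_i(\kappa(\xi))\Big).
\]
In this case we also translate $\xi$ on each end by a constant of size $O(\sigma)$, cut off by a fixed function of $\tau$, so that $\Phi_z(0)$ tends to the actual intersection point.

In both cases $\Phi_z$ maps real vectors to the $i$-th Lagrangian when $z\in\partial_i\Theta_\sigma$. Its derivatives in $z$ are $O(\sigma)$. The pulled back almost complex structure $J_z(w)$ equals $i+O(\sigma)$ at real $w$.

Put $u(z)=\Phi_z(w(z))$, and let $T=(d\Phi_z)^{-1}\partial_z\Phi_z$, a one-form of size $O(\sigma)$. Then $u$ is holomorphic for $j_l$ exactly when the following expression vanishes:
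\begin{align}
\cS_\sigma(w,l)&=\sigma^{-1}\big[(dw+T)(\mathsf v)+J_z(w)\,(dw+T)(j_l\mathsf v)\big]\notag\\
&=\sigma^{-1}\big[\dbar w+A(z,w,l)\,dw\big]+b(z,w,l).\label{S}
\end{align}
The coefficients $A$ and $b$ have all derivatives bounded uniformly in $\sigma$, and $A(z,0,0)=O(\sigma)$ together with its $z$-derivatives.

On a strip we have $T(\partial_s)=\sigma(d\kappa)^{-1}\partial_\tau\kappa+O(\sigma^2)$ and $T(\partial_t)=i\sigma(d\kappa)^{-1}\nabla F_{ij}+O(\sigma^2)$, at real points and at distance at least 1 from the vertex pieces. So there
\begin{equation}\label{b}
b(z,\xi,l)=(d\kappa_\tau)^{-1}\big[\partial_\tau\kappa_\tau(\xi)-(1+l_e\chi_e)\nabla F_{ij}(\kappa_\tau(\xi))\big]+O(\sigma),
\end{equation}
and the same holds after differentiation. The leading term is the gradient equation in the moving chart.

\begin{prop}\label{approx}
$\|\cS_\sigma(0,0)\|_Y\le C\sqrt\sigma$. For $|w|_*+|l|$ small,
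\begin{multline}\label{quad}
\|(d\cS_\sigma(w,l)-d\cS_\sigma(0,0))(\xi,l')\|_Y\\
\le C(|w|_*+|l|)\|(\xi,l')\|_X+C(|\xi|_*+|l'|)\|w\|_X .
\end{multline}
\end{prop}
\begin{proof}
Within distance 1 of the vertex pieces, $b(z,0,0)$ and its derivative are bounded. This region has bounded area, so it contributes $O(\sqrt\sigma)$. Elsewhere they are $O(\sigma)$ by \eqref{b}. On an end they are $O(\sigma e^{-c\tau})$. Indeed, there $b(z,0,0)$ is a smooth function of $t$, $\sigma$, the point $\Upsilon(\tau)$ and the frame. It vanishes at $\sigma=0$, and also at the limiting point and frame, where $\Phi_z(0)$ is a constant map. This proves the first estimate.

For \eqref{quad}, differentiate \eqref{S}. There are two kinds of terms. In the first, a coefficient of $|\cdot|_*$-norm at most $C(|w|_*+|l|)$ multiplies $\sigma^{-1}d\xi$, $\xi$ or $l'_e\chi_e$. In the second, a coefficient of $|\cdot|_*$-norm at most $C(|\xi|_*+|l'|)$ multiplies $\sigma^{-1}dw$. Now apply \eqref{n2}.
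\end{proof}

\section{Invertibility of the linearized operator}

We work slightly more generally, for use in section 9. Let $\Gamma$ have trivalent and possibly univalent vertices. Let $\cH$ be a smooth family of symmetric matrices on each leg, converging exponentially to a nondegenerate limit on each end. Let $E$ be a finite-dimensional space with a linear map, omitted from the notation, to smooth $\R^n$-valued functions compactly supported in the open legs. Define
\[
D_0(\xi,v)=\dot\xi-\cH\xi+v,\qquad
D_\sigma(\xi,v)=\sigma^{-1}\dbar\xi-\beta\cH\operatorname{Re}\xi+v ,
\]
on $H^1(\Gamma,\R^n)\oplus E$ and on $X\oplus E$ respectively. Here $\beta$ is a cutoff function of $s$, equal to 0 on the vertex pieces and to 1 at distance at least 1 from them.

For the data of \eqref{D0},
\begin{equation}\label{lin}
\|d\cS_\sigma(0,0)-D_\sigma\|\le C\sqrt\sigma .
\end{equation}
Indeed, by \eqref{b} the two operators agree up to $O(\sigma)$ on real $\xi$ away from the vertex pieces. The imaginary part of $\xi$ contributes $O(\sigma)$ by \eqref{n1}. The vertex regions contribute $O(\sqrt\sigma)$ by \eqref{n2}.

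\begin{prop}\label{inv}
Suppose $D_0$ is onto, and let $\Pi$ be a bounded projection to its kernel. For small $\sigma$,
\begin{equation}\label{est}
\|(\xi,v)\|_X\le C\big(\|D_\sigma(\xi,v)\|_Y+|\Pi(\bar\xi,v)|\big).
\end{equation}
Moreover $D_\sigma$ is onto, and $(\xi,v)\mapsto\Pi(\bar\xi,v)$ is an isomorphism $\ker D_\sigma\to\ker D_0$. The constants do not depend on upper bounds for the leg lengths, as long as $\cH$, $E$, $\Pi$ and a right inverse of $D_0$ remain bounded.
\end{prop}
\begin{proof}
By \eqref{n1} and \eqref{n3},
\[
\|\xi\|_X\le C\big(\|D_\sigma(\xi,v)\|_Y+\|\bar\xi\|_{L^2}+|v|+\sqrt\sigma\|\xi\|_X\big).
\]
Average the real part of $D_\sigma(\xi,v)$ over $t$. The term $i\partial_t\xi$ contributes nothing, because $\operatorname{Im}\xi$ vanishes at $t=0,1$. The cutoff $\beta$ and the removal of the jumps in $\bar\xi$ contribute $O(\sqrt\sigma)\|\xi\|_X$. Thus
\[
\|D_0(\bar\xi,v)\|_{L^2}\le\|D_\sigma(\xi,v)\|_Y+C\sqrt\sigma\|\xi\|_X .
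\]
Also $\|\bar\xi\|_{H^1}+|v|\le C(\|D_0(\bar\xi,v)\|_{L^2}+|\Pi(\bar\xi,v)|)$. These three inequalities give \eqref{est} for small $\sigma$.

Both operators are Fredholm of index $n+\dim E-\sum n_+$. The sum is over the ends, directed outward, and $n_+$ is the number of positive eigenvalues of the limit of $\cH$. For $D_0$ this is elementary. For $D_\sigma$, first allow growth $e^{s}$ on the ends. Then $\sigma D_\sigma$ is a small perturbation of $\dbar$ with real boundary values, which has index $n$, stabilized by $E$. The asymptotic eigenvalues are $\sigma$ times those of $\cH$, and numbers $\pi m+O(\sigma)$ for nonzero integers $m$. Removing the weight therefore lowers the index by $n_+$ at each end.

By \eqref{est}, $\ker D_\sigma$ injects into $\ker D_0$, whose dimension is this common index. The remaining assertions follow.
\end{proof}

\section{Existence and uniqueness}

\begin{theorem}\label{exist}
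Let $\Upsilon$ be a rigid tree. For small $\sigma$ there is a regular polygon $u_\sigma$, and $u_\sigma$ converges to $\Upsilon$ as $\sigma\to0$. Any sequence of polygons $u_k$ converging to $\Upsilon$ satisfies $u_k=u_{\sigma_k}$ for large $k$.
\end{theorem}
\begin{proof}
If $N\ge2$, then $D_0$ is invertible. If $N=1$, restrict to the hyperplane $\langle\bar w(0),\dot\Upsilon(0)\rangle=0$, and let $\Pi$ be the projection along it. A strip close to $\Upsilon$ can be translated into this hyperplane.

By proposition \ref{inv} and \eqref{lin}, $d\cS_\sigma(0,0)$ has a uniformly bounded inverse. By proposition \ref{approx} and the inverse function theorem, $\cS_\sigma$ has a unique zero $(w,l)$ in a ball of fixed radius. It satisfies
\begin{equation}\label{size}
\|(w,l)\|_X\le C\sqrt\sigma ,
\end{equation}
and $d\cS_\sigma(w,l)$ is invertible. By elliptic regularity $u_\sigma=\Phi_z(w)$ is smooth. It has the required boundary values and limits.

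In Case I we must still show that $u_\sigma$ lies in the boxes of $\mathcal Q$, where \eqref{Jy} agrees with $J_\sigma$. By \eqref{size}, $\|dw\|_{H^1}\le C\sigma$. By \eqref{n1}, $p=y/\sigma$ is then uniformly bounded. Take any points $z_\sigma$, along a sequence $\sigma\to0$. A subsequence of the maps $\big((q-q(z_\sigma))/\sigma,\ p\big)$ converges locally uniformly around $z_\sigma$. The limit is defined on a strip or on a disk with three punctures, and is holomorphic for a constant complex structure.

Its component $p$ is a bounded harmonic function. The boundary values are the constants $dF_i(q_0)$ for the adjacent labels, where $q_0=\lim q(z_\sigma)$. So $p$ lies in their convex hull. These two or three points lie in one leaf of $U$, hence in one plaque of a core, and that plaque is convex. Therefore $u_\sigma$ takes its values in the boxes for small $\sigma$, and is a $J_\sigma$-holomorphic polygon in $M$. In both cases \eqref{size} and proposition \ref{grad} show that it converges to $\Upsilon$.

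Now let $u_k$ converge to $\Upsilon$. Then $u_k=\Phi_z(w_k)$ with $\|w_k\|_{C^1}+|l_k|\to0$. Exponential decay at the corners gives $w_k\in X$, though with no uniform bound so far. Integrate \eqref{quad} along the segment from $0$ to $(w_k,l_k)$, and use $\cS_{\sigma_k}(w_k,l_k)=0$. This gives
\[
\|(w_k,l_k)\|_X\le C\|\cS_{\sigma_k}(0,0)\|_Y+C(|w_k|_*+|l_k|)\,\|(w_k,l_k)\|_X .
\]
Since $|w_k|_*\le C\|w_k\|_{C^1}\to0$, the last term can be absorbed. So $(w_k,l_k)$ lies in the ball of uniqueness.
\end{proof}

\section{Orientation}

\sub{The sign of a tree.}
Let $\mathcal P_{ij}$ be the double cover of $\Lambda_{ij}$ formed by the isomorphisms between the two Pin structures on the common tangent space. For a critical point $x$ of $F_{ij}$ with $i<j$, let $E_x$ be the positive eigenspace of the Hessian. The Morse complex has a summand $\Z$ for $x$, in degree $\dim E_x$. It is generated by an orientation of $E_x$ together with an element of $\mathcal P_{ij}(x)$, and reversing either one changes the sign.

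The \emph{cap} of $x$ is the half line $(-\infty,0]$ with $\cH$ equal to this Hessian. Its operator $D_0$ is onto, with kernel $E_x$. For a rigid tree, let $D_0'$ be the operator \eqref{D0} without the length variations. The sign is defined in three steps.
\begin{enumerate}
\item Since $D_0$ is invertible, an orientation of the space of lengths orients $\det D_0'$. We orient the lengths as coordinates on the moduli space of disks. If $N=1$ we use $\dot\Upsilon\in\ker D_0'$ instead.
\item Glue the caps to the inputs. Linear gluing identifies
\[
\det D_0'\otimes\det E_{x_{N-1}}\otimes\dots\otimes\det E_{x_0}
\]
with the determinant line of an operator on a tree whose only end is the output. Deform $\cH$, fixing its limit, to a cutoff multiple of this limit supported on that end. The operator is then onto, and its kernel is $E_{x_N}$.
\item Transport the elements of the $\mathcal P_{i,i+1}(x_i)$ along the legs, and compose them at the vertices. This gives an element of $\mathcal P_{0N}(x_N)$.
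\end{enumerate}
Finally we insert the same universal sign, depending only on the degrees, as in the definition of the Fukaya products \cite[\S12]{S}.

\sub{The sign of a polygon.}
We recall the rule of \cite[\S\S11--12]{S}. The generator for $x$ is an orientation of a Cauchy--Riemann operator on a half plane, whose boundary condition is a path of graded Lagrangian planes with a Pin structure. One glues these operators to the linearized operator of the polygon at the inputs. One then deforms the result to the operator of the output, respecting the Pin structures.

With our gradings, the path can be taken in the contractible set of planes transverse to the leaves (to $JTL_i$ in Case II). In the trivialization given by $\Phi$, the half plane operator can therefore be taken to be $D_\sigma$ for the cap. The Pin structure on the path is an element of $\mathcal P_{ij}(x)$. Proposition \ref{inv} thus identifies the generators of the two complexes.

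\begin{prop}\label{sign}
For small $\sigma$, the polygon $u_\sigma$ has the same sign as $\Upsilon$.
\end{prop}
\begin{proof}
For any data as in section 7, enlarge $E$ until $D_0$ is onto. Proposition \ref{inv} then identifies the orientations of $\det D_\sigma$ and $\det D_0$. The identification is continuous in compact families of $\cH$. It is independent of $\Pi$, since the projections form a convex set. It is compatible with enlarging $E$, and invariant under constant orthogonal changes of frame. We compare the three steps.

By \eqref{lin}, \eqref{quad} and \eqref{size}, the linearized operator at $u_\sigma$ is within $O(\sqrt\sigma)$ of $D_\sigma$. The segment between them consists of invertible operators (for $N=1$, of surjective operators with one-dimensional kernel, positively oriented by translation). The asymptotic operators stay nondegenerate along it, and we deform the caps with them. So step 1 agrees on the two sides.

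For step 2, stabilize the pieces and glue them with necks of $\tau$-length $R$. For $R\ge R_0$ the glued operators $D_0$ have uniformly bounded right inverses. By proposition \ref{inv}, so do the glued operators $D_\sigma$, uniformly in $R\geq R_0$ and small $\sigma$. On each side, the gluing isomorphism cuts off kernel elements on the necks, patches them, and projects to the kernel. The projection changes them by an amount that tends to zero as $R\to\infty$, uniformly in $\sigma$. Cutting off in $\tau$ commutes with averaging over $t$. So the gluing maps commute with the isomorphisms of proposition \ref{inv} up to an error that is small for all $R\ge R_0$, if $R_0$ is large and $\sigma$ is small. They therefore commute on orientations.

Next deform $\cH$ as in step 2, on both sides. Each element of $\ker D_0$ is now constant off the output end, and defines a real element of $\ker D_\sigma$. These form the whole kernel, whatever the shape of the compact part of the domain. To see this, let $\xi\in\ker D_\sigma$. Its real average on the end solves the equation of $D_0$, so after subtracting one of these elements we may assume that the average is zero. The $L^2$ estimate in the proof of lemma \ref{norms} is conformally invariant. With Poincar\'e's inequality on the end, it gives $\|d\xi\|_{L^2}\le C\sigma\|d\xi\|_{L^2}$. Hence $\xi=0$.

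By the index formula these operators are onto. Deforming the compact part to a half disk therefore keeps the kernel equal to $E_{x_N}$, and step 2 agrees on the two sides.

Throughout these deformations the boundary condition is $\R^n$ in the parallel frame. So the Pin structure induced on the output cap is the composite described in step 3.
\end{proof}

\begin{thebibliography}{AGEN}
\bibitem[A]{A} M. Abouzaid, \emph{A topological model for the Fukaya categories of plumbings}, J. Differential Geom. 87 (2011), 1--80.
\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.
\bibitem[AGEN]{AGEN} D. \'Alvarez-Gavela, Y. Eliashberg and D. Nadler, \emph{Positive arborealization of polarized Weinstein manifolds}, arXiv:2011.08962.
\bibitem[BZ]{BZ} E. Bao and K. Zhu, \emph{From Morse trees to $J$-holomorphic discs -- rigid Y-graphs}, arXiv:2606.09054.
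\bibitem[CC]{CC} D. Cant and D. Chen, \emph{Adiabatic compactness for holomorphic curves with boundary on nearby Lagrangians}, arXiv:2302.13391.
\bibitem[E]{E} T. Ekholm, \emph{Morse flow trees and Legendrian contact homology in 1-jet spaces}, Geom. Topol. 11 (2007), 1083--1224.
\bibitem[F]{F} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989), 207--221.
\bibitem[FO]{FO} K. Fukaya and Y.-G. Oh, \emph{Zero-loop open strings in the cotangent bundle and Morse homotopy}, Asian J. Math. 1 (1997), 96--180.
\bibitem[GPS1]{GPS1} S. Ganatra, J. Pardon and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020), 73--200.
\bibitem[GPS2]{GPS2} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, arXiv:1809.08807.
\bibitem[K]{K} C. Karlsson, \emph{Orientations of Morse flow trees in Legendrian contact homology}, arXiv:1601.07346.
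\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001, 203--263.
\bibitem[R]{R} W.-D. Ruan, \emph{The Fukaya category of symplectic neighborhood of a non-Hausdorff manifold}, arXiv:math/0602119.
\bibitem[S]{S} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\end{thebibliography}

\end{document}
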